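\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\GW}{\mathrm{GW}^{X,\mathrm{fd}}_{g,\beta,m}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\codim}{codim}

\title{Asymptotic enumerativity for general Fano hypersurfaces and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fixed-domain Gromov--Witten invariant virtually counts maps from a general $m$-pointed curve of genus $g$ through $m$ general points. We prove that for large $m$ it is an actual count on a general Fano hypersurface of any degree, and on a general Fano complete intersection of index at least two. In dimension $N\geq 3$ and index at least two it suffices that $m\geq Ng+2$, and this is optimal when the index divides $N+1$. For hypersurfaces of index one the exact range is $m\geq\max\{Ng+2,(2N-1)g-2\}$.
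\end{abstract}

\maketitle

\section{Introduction}

Gromov--Witten invariants receive contributions from degenerate maps, so they need not count the curves they were designed to count. Lian and Pandharipande \cite{LP} suggested that on a Fano manifold these contributions disappear in large degree, provided that the domain is fixed and all conditions are points. Beheshti, Lehmann, Lian, Riedl, Starr and Tanimoto \cite{BLLRST} found counterexamples, among them Fermat hypersurfaces of small index. They also confirmed the suggestion for a general hypersurface of degree $d\leq n-2$ in $\PP^n$. We extend the latter theorem to the whole Fano range $d\leq n$, and to complete intersections of index at least two, with explicit bounds.

\subsection{Fixed-domain GW invariants}

Let $X$ be a complex Fano manifold of dimension $N$. Let $2g-2+m>0$, and let $\beta$ be a curve class with
\begin{equation}\label{eq:fd}
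-K_X\cdot\beta=N(m+g-1).
\end{equation}
The virtual degree of the natural morphism
\[
\phi:\Mbar_{g,m}(X,\beta)\to\Mbar_{g,m}\times X^{m}
\]
is the \emph{fixed-domain GW invariant} $\GW$, also called the virtual Tevelev degree \cite{BP}. Following \cite{BLLRST}, it is \emph{enumerative} if a general fiber of $\phi$ consists of exactly $\GW$ reduced points, each a map with smooth domain. If this holds whenever $m$ is large, $X$ satisfies \emph{asymptotic enumerativity} in genus $g$.

\subsection{Negative results}

Two constructions limit what can be true. The first imitates an example on projective space in \cite{BLLRST}. The second uses covers of a line and is special to index one.

\begin{prop}\label{prop:neg}
Let $X$ be a general Fano complete intersection of dimension $N\geq3$ and index $r$. Let $g\geq1$ and $m\geq2$, and assume \eqref{eq:fd}. Then $\GW$ is not enumerative in the following cases:
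\begin{enumerate}
\item $r$ divides $N+1$ and $m\leq Ng+1$, where $X$ is a hypersurface if $r=1$;
\item $X$ is a hypersurface, $r=1$, and $m\leq(2N-1)g-3$.
\end{enumerate}
\end{prop}

\subsection{Positive results}

In our main theorem, one Zariski open set of complete intersections works for all genera.

\begin{theo}\label{theo:main}
Let $X$ be a general Fano complete intersection of dimension $N\geq3$ and index $r$. For every $g$, the invariant $\GW$ is enumerative if
\begin{enumerate}
\item $r\geq2$ and $m\geq Ng+2$, or
\item $X$ is a hypersurface, $r=1$, and $m\geq2N^2(g+2N)$.
\end{enumerate}
In particular, a general hypersurface of any degree $d\leq n$ in $\PP^n$, $n\geq4$, satisfies asymptotic enumerativity in every genus.
\end{theo}

By Proposition \ref{prop:neg}, the bound in (1) is optimal when $r$ divides $N+1$. In case (2) we obtain the optimal bound if the open set is allowed to depend on $g$.

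\begin{theo}\label{theo:exact}
Fix $g\geq0$ and $N\geq3$. Let $X\subset\PP^{N+1}$ be a general hypersurface of degree $N+1$. For $m\geq2$, the invariant $\GW$ is enumerative if and only if
\[
m\geq\max\{Ng+2,\ (2N-1)g-2\}.
\]
\end{theo}

Both theorems follow from a criterion for arbitrary Fano manifolds (Theorem \ref{theo:criterion}). It asks that the rational curves meeting any given rational curve move in families of at most the expected dimension. Most of the work lies in verifying this condition (Theorem \ref{theo:level}). We do not treat complete intersections of index one and codimension at least two, and we do not determine the optimal bound when $r$ does not divide $N+1$.

\subsection{History}

Asymptotic enumerativity was proved for homogeneous spaces and for hypersurfaces of very low degree in \cite{LP}, and for del Pezzo surfaces in \cite{CL}. The closest earlier result is the theorem of \cite{BLLRST} recalled above, which also covers all smooth hypersurfaces with $d\leq(n+3)/3$. It gives no explicit bound on $m$. Cela and Doan \cite{CD} proved a symplectic version of the suggestion of \cite{LP}.

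The restriction $d\leq n-2$ comes from the theorem of Riedl and Yang \cite{RY} on rational curves through a point, which extends work of Harris, Roth and Starr \cite{HRS}. Tseng \cite{Ts} treated curves of low degree when $d=n-1$. Beheshti and Kumar \cite{BK} treated general complete intersections with $\sum d_j<2n/3$ and $n$ large.

Several of our ideas come from these sources. The induction on the degree by Bend-and-Break goes back to \cite{HRS}. From \cite{RY} we take the idea of moving the equations while a curve breaks, and the word ``level'', which we use in a weaker sense. The comparison between the number of rational tails and $h^1(f^*T_X)$ follows \cite{LP,BLLRST}. Sorting components of excess dimension by their linear span is a device of Pukhlikov \cite{Pu}.

\section{Background}

We work over $\mathbb C$. A \emph{rational curve} is an integral curve of geometric genus zero. A \emph{configuration} is a nonempty connected reduced curve whose components are rational. We use the standard properties of free curves \cite[II.3]{Ko} and the following results.

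\begin{enumerate}
\item[(A)] (Castelnuovo, see \cite[III.2]{ACGH}.) An integral curve of degree $e$ spanning a $\PP^a$ imposes at least $1+\sum_{i=1}^d\min\{e,i(a-1)+1\}$ conditions on forms of degree $d$.
\item[(B)] (\cite{GLP}.) Such a curve $C$ is $(e-a+2)$-regular. Hence its ideal sheaf is generated by forms of degree $e-a+2$, and forms of degree $d\geq e-a+1$ surject onto $H^0(\cO_C(d))$.
\item[(C)] (\cite{CR}.) A general Fano complete intersection in $\PP^n$ contains rational curves with balanced normal bundle of every degree $e\leq n$ if one of its equations has degree at least $3$. If all equations are quadrics and the index is at least $2$, this holds for $e\leq n-1$.
\item[(D)] (\cite[Theorem 3.9]{BR}.) If $n\leq d(d+3)/6+1-k/3$, the Fano scheme of lines of a very general hypersurface of degree $d$ in $\PP^n$ contains no curve of gonality $k$.
\end{enumerate}

\begin{lemm}\label{lemm:bb}
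Let $B$ be an irreducible closed subset of the Chow variety of a projective variety, whose general member is a rational curve through a fixed point $p$. Suppose that the members of $B$ sweep out a variety $Z$ with $\dim Z\leq\dim B$. Then the non-integral members of $B$ form a family of dimension at least $\dim B-1$.
\end{lemm}

\begin{proof}
The members through a general point $y\in Z$ form a closed set $B_y$ of dimension $\dim B+1-\dim Z\geq1$. If the lemma fails, the non-integral cycles have codimension at least two in $B_y$, or are absent. Then $B_y$ contains a complete curve of integral rational curves through $p$ and $y$. This contradicts Bend-and-Break \cite[II.5]{Ko}.
\end{proof}

\subsection{Notation}

A stable map whose stabilized domain is a smooth curve $(C,q_1,\ldots,q_m)$ has domain $C$ with trees of rational curves attached. Each tree has positive degree and carries at most one marked point.

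We call a stable map a \emph{comb} if each marked point lies on a connected genus zero subcurve which meets the rest of the domain in one node and carries no other marked point. This is a closed condition in families. When $C$ is smooth, it says that no marked point lies on $C$.

\section{Failure of enumerativity}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
We exhibit a map with reducible domain over a general point $((C,q_i),(p_i))$. Every curve in $X$ meets a line. Indeed, lines cover $X$ if $r\geq2$. If $r=1$, they move in a family of dimension at least $N-2$, and by Lemma \ref{lemm:lines} below they sweep out a divisor, which is ample.

(1) By (C), $X$ contains a rational curve of anticanonical degree $N+1$ with normal bundle $\cO(1)^{N-1}$. Its deformations join any two general points. Contract $C$ to $p_m$, and for $i<m$ attach at $q_i$ such a curve joining $p_m$ to $p_i$. The degree falls short of \eqref{eq:fd} by $Ng+1-m$, a nonnegative multiple of $r$. We make up the difference by attaching a cover of a line.

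(2) By (C) there is a conic $T_1$ through $p_1$. Let $L$ be a line meeting it. Again by (C), there are curves of degree $N$ with normal bundle $\cO(1)^{N-2}\oplus\cO$. Their deformations through a general point sweep out a divisor, which meets $L$. So for $i\geq2$ there is a genus zero stable map $T_i$ of degree $N$ joining $p_i$ to $L$. For every $i$ choose a point $y_i$ where $T_i$ meets $L$.

Put $k=Ng-2$. The fixed-domain invariant of $L\cong\PP^1$ in degree $k$ has $2k+1-g=(2N-1)g-3\geq m$ marked points, and it equals $2^g\neq0$ \cite{BP}. The corresponding map $\phi$ is therefore surjective. After forgetting points, we obtain a stable map of degree $k$ to $L$ over $((C,q_i),(y_i))$. Attach $T_i$ at its $i$th marked point, and move the marking to $p_i$. The total degree is $k+2+N(m-1)=N(m+g-1)$.
\end{proof}

\section{Level Fano manifolds}

In this section $X$ is any Fano manifold of dimension $N$, and degrees are anticanonical.

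\begin{defi}\label{defi:level}
$X$ is \emph{level} if, for every rational curve $\Gamma\subset X$ and every $\delta\geq1$, the rational curves of degree $\delta$ meeting $\Gamma$ form a family of dimension at most $\delta-1$.
\end{defi}

\begin{theo}\label{theo:criterion}
If $X$ is level, then $\GW$ is enumerative for $m\geq\max\{Ng+2,(2N-1)g-2\}$. If moreover $X$ contains no rational curve of degree one, then $m\geq Ng+2$ suffices.
\end{theo}

We first show that combs are the only possible obstruction, and then bound the degree of a comb from below. Let $V_\delta(y)$ be the union of the configurations of degree at most $\delta$ through a point $y$.

\begin{lemm}\label{lemm:config}
Let $X$ be level.
\begin{enumerate}
\item The configurations of degree $\delta$ with $k$ components that meet a given rational curve form a family of dimension at most $\delta-k$.
\item All configurations of degree $\delta$ form a family of dimension at most $\delta+N-3$.
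\item There is a dense open set $X^\circ\subset X$ such that $\dim(V_\delta(y)\cap X^\circ)\leq\delta-1$ for all $y\in X$ and all $\delta\geq1$.
\end{enumerate}
For (3), Definition \ref{defi:level} is needed only when $\delta$ and $\deg\Gamma$ are at most $N$.
\end{lemm}

\begin{proof}
For (1), choose the components one at a time, each meeting the given curve or an earlier component. The same procedure reduces (2) to irreducible curves. A dominant family has free general member, so its dimension is at most $\delta+N-3$. For a non-dominant family $M$, the members through any point depend on at most $\delta-1$ parameters, since they all meet one of them. Hence $\dim M+1\leq(N-1)+(\delta-1)$.

In (3) we may assume $\delta\leq N$. Choose $X^\circ$ disjoint from all non-free rational curves of degree at most $N$. The free curves of degree at most $\delta$ through $y$ depend on at most $\delta-2$ parameters. By (1), so do the reducible configurations through $y$.
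\end{proof}

\begin{prop}\label{prop:noncomb}
Suppose that $X$ satisfies the conclusion of Lemma \ref{lemm:config}(3), that \eqref{eq:fd} holds, and that $m\geq Ng+2$. If a general fiber of $\phi$ contains no comb, then $\GW$ is enumerative.
\end{prop}

\begin{proof}
Fix a general $(C,q_1,\ldots,q_m)$. Divide the space of maps $C\to X$ of degree at most $\delta=N(m+g-1)$ into finitely many smooth irreducible strata. Now take general points $p_i\in X^\circ$ and a stable map in the fiber of $\phi$. Let $f$ be its restriction to $C$, of degree $\delta_0$ and in the stratum $M$. Say that the first $j\geq1$ marked points lie on $C$, and that the $i$th lies on a tree of degree $\delta_i$ for $i>j$. Then $p_i\in V_{\delta_i}(f(q_i))$ for $i>j$. There are finitely many choices of these data and the $p_i$ are general, so
\begin{equation}\label{eq:count}
Nm\leq\dim M+\sum_{i>j}(\delta_i-1).
\end{equation}
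We have $\dim M\leq\delta_0+N(1-g)+h^1(f^*T_X)$ and $Nm=\delta+N(1-g)$. If $\delta'$ is the total degree of the unmarked trees, it follows that
\[
(m-j)+\delta'\leq h^1(f^*T_X).
\]

By generic smoothness, the evaluation map $M\to X^j$ is submersive at $f$. Thus $H^0(f^*T_X)\to\bigoplus_{i\leq j}T_{p_i}X$ is onto. This gives an injection $\cO_C(q_1+\cdots+q_{j-1})^{N}\to f^*T_X$ with torsion cokernel. Since the $q_i$ are general,
\[
h^1(f^*T_X)\leq N\max\{0,g+1-j\}.
\]
If $j\leq g$, then $m\leq j+N(g+1-j)\leq Ng+1$, contrary to our assumption. Hence $h^1(f^*T_X)=0$, $j=m$ and $\delta'=0$. So the domain is smooth, the map is unobstructed, and $\phi$ is \'etale there. The virtual class agrees with the fundamental class near the fiber, and the result follows.
\end{proof}

For general hypersurfaces of index at least three, the first bound in the next lemma is proved for every curve $C$ in \cite{JLR}.

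\begin{lemm}\label{lemm:mor}
Let $X$ be level and fix $\delta_0$. Let $C$ be a general curve of genus $g$, and let $M\subset\Mor(C,X)$ be an irreducible family of maps of degree $\delta_0$. If the general member covers a rational curve of degree one, then $\dim M\leq2\delta_0+N-1-g$. Otherwise $\dim M\leq\delta_0+N$.
\end{lemm}

\begin{proof}
This is clear for constant maps. Suppose that the general member is a $k$-fold cover of a rational curve of degree $\delta'$. By Riemann's count, the maps $C\to\PP^1$ of degree $k$ depend on at most $2k+1-g$ parameters. By Lemma \ref{lemm:config}(2),
\[
\dim M\leq(\delta'+N-3)+(2k+1-g).
\]
This is the stated bound if $\delta'=1$. If $\delta'\geq2$, it is at most $k\delta'+N$.

Suppose finally that the image has positive geometric genus. Maps from $C$ onto a fixed such curve depend on at most one parameter. So the cycles $f_*C$ form a family of dimension at least $\dim M-1$. The pairs consisting of the stabilized domain and the cycle of a one-pointed stable map of degree $\delta_0$ form a closed subset of $\overline M_{g,1}\times\mathrm{Chow}(X)$. As $C$ is general, semicontinuity shows that its fiber over an irreducible rational nodal curve also has dimension at least $\dim M-1$. The cycles in that fiber are supported on configurations. Hence $\dim M-1\leq\delta_0+N-3$.
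\end{proof}

\begin{prop}\label{prop:comb}
Let $X$ be level, and let $\delta$ be arbitrary. Suppose that the combs of degree $\delta$ dominate $\Mbar_{g,m}\times X^m$. Then either $\delta-N(m-1)\geq m$, or $X$ contains a rational curve of degree one and $\delta-N(m-1)\geq(m+g+3)/2$.
\end{prop}

\begin{proof}
We have \eqref{eq:count} with $j=0$, and $\delta_0+\sum\delta_i\leq\delta$. If $\dim M\leq\delta_0+N$, we obtain the first alternative. Otherwise the members of $M$ cover rational curves of degree one, and
\[
Nm\leq2\delta_0+N-1-g+\sum_{i=1}^m\delta_i-m.
\]
These curves depend on at most $N-2$ parameters. Once one of them is fixed, Lemma \ref{lemm:config}(1) confines $p_i$ to a set of dimension at most $\delta_i$. So also $Nm\leq N-2+\sum_{i=1}^m\delta_i$. Adding the two inequalities gives the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:criterion}]
Under \eqref{eq:fd} we have $\delta-N(m-1)=Ng$. The two alternatives of Proposition \ref{prop:comb} become $m\leq Ng$ and $m\leq(2N-1)g-3$. So Proposition \ref{prop:noncomb} applies.
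\end{proof}

\section{Complete intersections}

Fix degrees $d_1,\ldots,d_c\geq2$ and set
\[
D=\sum d_j,\qquad N=n-c\geq3,\qquad r=n+1-D\geq1,\qquad S=\bigoplus_jH^0(\PP^n,\cO(d_j)).
\]
For $F\in S$, let $X_F$ be its zero scheme, which may be singular or of the wrong dimension. For a curve $C\subset\PP^n$, let $I_C\subset S$ be the space of tuples vanishing on $C$. From now on, degree means degree in $\PP^n$.

\begin{theo}\label{theo:level}
A general complete intersection of dimension at least $3$ and index $r\geq2$ is level. So is a very general hypersurface of dimension at least $3$ and index $1$.
\end{theo}

We begin with lines. We then bound the locus swept out by curves of low degree through a point. For $r\geq2$ we do this by degenerating the curve to a chain of lines together with the equations; for $r=1$ we use an infinitesimal argument. Bend-and-Break then handles all degrees.

\subsection{Chains of lines}

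A \emph{chain} is a nodal curve $T=L_1\cup\cdots\cup L_e\subset\PP^n$ of arithmetic genus zero, where the line $L_i$ meets $L_{i+1}$ at a point $y_i$, together with a smooth marked point $y_0\in L_1$. Let $E_i(T)\subset I_T$ be the set of $F$ for which the space of lines on $X_F$ through $y_{i-1}$ has dimension at least $r-1$ at $L_i$.

\begin{lemm}\label{lemm:chain}
Suppose that $r\geq2$ and $2e\leq N-1$. Let $T$ be a chain of $e$ lines whose span $\Lambda$ has dimension $e$ or $e-1$. Then $I_T$ has codimension $De+c$ in $S$, and
\[
\codim(E_i(T),I_T)\geq
\begin{cases}
N-1&\text{if }\dim\Lambda=e,\\
N+2-c-e&\text{if }\dim\Lambda=e-1.
\end{cases}
\]
\end{lemm}

\begin{proof}
Let $T_k=L_1\cup\cdots\cup L_k$. The quadrics containing $T_k$ surject onto $H^0(\cO_{L_{k+1}}(2)(-y_k))$. This is clear if $L_{k+1}$ is not in the span of $T_k$. Otherwise $T_k$ spans a $\PP^k$ and is cut out by quadrics, so the image is a base point free system of degree one. It follows that $T$ imposes $de+1$ conditions in each degree $d\geq2$. Also $T$ is $3$-regular, hence cut out by cubics.

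Put $y=y_{i-1}$. For $F\in E_i(T)$, choose an irreducible closed family $Y$ of lines on $X_F$ through $y$, with $L_i\in Y$ and $\dim Y\geq r-1\geq1$. In each case we count pairs consisting of $F$ and a tuple of general members of $Y$.

\textbf{Case 1: the general member of $Y$ is not contained in $\Lambda$.} If $\dim\Lambda=e$, let $K$ be the span of the one or two components of $T$ through $y$. Otherwise let $K=\Lambda$. In either case, every linear form vanishing on $K$ is the linear part at $y$ of a quadric containing $T$.

Let $\langle Y\rangle$ be the span of the lines in $Y$, and put $s=\dim\langle K,Y\rangle-\dim K+1$. Since $L_i\subset K\cap\langle Y\rangle$, we have $s\leq\dim\langle Y\rangle$. So general members $M_1,\ldots,M_s$ of $Y$ have these properties: none lies in $\Lambda$; their directions at $y$ are independent; the first $s-1$ are independent modulo $K$; and $M_s\subset\langle K,M_1,\ldots,M_{s-1}\rangle$. Tuples of lines in $\PP^n$ through $y$ with these properties depend on at most $(s-1)(n-1)+\dim K+s-2$ parameters.

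Given such a tuple, choose a linear form $\ell$ vanishing on $\Lambda$ but on no $M_k$, and a linear form $x$ with $x(y)\neq0$. Consider the forms $x^{d-l}\ell^{l-1}\ell'$, where $2\leq l\leq d$ and $\ell'$ is linear with $\ell'(y)=0$. They vanish on $T$, and their restrictions span $\bigoplus_kH^0(\cO_{M_k}(d)(-2y))$. The linear parts at $y$ give $s-1$ further conditions. So the tuple imposes at least $sD-c$ conditions on $I_T$. The $F$ in this case therefore have codimension at least
\[
sD-c+s(r-1)-\bigl((s-1)(n-1)+\dim K+s-2\bigr)=N+1-\dim K.
\]
This gives both bounds.

\textbf{Case 2: the members of $Y$ lie in $\Lambda$, and $\dim\Lambda=e-1$.} Some cubic containing $T$ does not contain the general member of $Y$. That line therefore imposes at least $\sum(d_j-2)$ conditions on $I_T$. Lines in $\Lambda$ through $y$ depend on $e-2$ parameters. The codimension is at least $(D-2c)+(r-1)-(e-2)=N+2-c-e$.

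\textbf{Case 3: the members of $Y$ lie in $\Lambda$, and $\dim\Lambda=e$.} Choose coordinates in which the $y_k$ are coordinate points and the $L_k$ are coordinate lines. Let $x$ be the coordinate with $x(y)\neq0$, and write $F_j=\sum_{l=1}^{d_j}x^{d_j-l}F_{j,l}$. The $F_{j,l}$ are forms on the space $\PP^{n-1}$ of lines through $y$, and they cut out the lines on $X_F$. Let $T'$ and $K'$ be the projections of $T$ and $K$ from $y$.

The ideal of $T$ is monomial, so the $F_{j,l}$ vary independently. The only constraints are that $F_{j,1}$ vanishes on $K'$, that $F_{j,d_j}$ vanishes on $T'$, and that each of the other $D-2c$ forms vanishes at the one or two points given by the components of $T$ through $y$.

If $Y\subset T'\cup K'$, then $r=2$ and $Y$ is one of finitely many lines. It lies in only one of $T'$ and $K'$. Its general point thus imposes at least $D-c=N-1$ conditions. Otherwise, two general points of $Y$ impose at least one condition on each $F_{j,1}$ and each $F_{j,d_j}$. They impose two conditions on each of the other forms, because at most four points, not four on a line, are independent in degree at least two. The codimension is then at least
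\[
2(D-c)+2(r-1)-2(e-1)=2(N+1-e)\geq N-1.\qedhere
\]
\end{proof}

\begin{lemm}\label{lemm:lines}
Let $X=X_F$ be general.
\begin{enumerate}
\item If $r\geq2$, the lines through any point of $X$ form a family of dimension at most $r-2$.
\item If $r=c=1$, at most $n-1$ lines pass through any point of $X$. If $X$ is very general, every rational curve on $X$ meets only finitely many lines.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Pointed lines on $X$ depend on $N+r-2$ parameters. Apply Case 1 above with $T=K=\Lambda$ a single line; it gives codimension at least $N$. So the pointed lines at which the assertion fails depend on at most $r-2$ parameters. By definition they come in families of dimension at least $r-1$. Hence there are none.

(2) Sets of $n$ distinct concurrent lines spanning a $\PP^{n-k}$ depend on $n+k(n-k)+n(n-k-1)=n^2-k^2$ parameters. The Hilbert function of their $n$ directions increases strictly until it reaches $n$. So on forms of degree $n$ they impose at least
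\[
1+\sum_{l=1}^n\min\{n,n-k+l-1\}=1+n^2-\frac{k(k+1)}2>n^2-k^2
\]
conditions. This proves the first claim.

For the second we follow \cite{BR}. Suppose that a rational curve $\Gamma$ meets all lines in an integral curve $\gamma$ of the Fano scheme. A component of the incidence curve in $\gamma\times\Gamma$ dominates both factors, and has degree at most $n-1$ over $\Gamma$. So $\gamma$ has gonality at most $n-1$. This contradicts (D), since $n^2-5n+8>0$.
\end{proof}

\subsection{Curves of low degree}

Let $Z_e(p)\subset X$ be the closure of the union of the rational curves of degree $e$ through $p$.

\begin{prop}\label{prop:sweep}
Suppose that $r\geq2$ or $c=1$, and let $X=X_F$ be general. For every $e\geq2$, we have $\dim Z_e(p)\leq re$ for all $p\in X$, and $\dim Z_e(p)\leq re-1$ for all but finitely many $p$.
\end{prop}

\begin{proof}
\textbf{Step 1: a family of counterexamples.} The assertion is trivial when $re>N$, and for each $e$ it is a constructible condition on $F$. Suppose that it fails for some $e$ and general $F$. Then there is an irreducible variety $\cE$ of triples $(F,p,C)$, with $C\subset X_F$ a rational curve of degree $e$ through $p$, having the following properties. Its image $\cB$ in the space of pairs $(F,p)$ dominates $S$, say with relative dimension $z$. Each component of a general fiber of $\cE\to\cB$, say of dimension $b$, sweeps out a variety of dimension at least $re$, and at least $re+1$ if $z=0$. In particular,
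\[
b\geq re-1,\qquad \dim\cE=\dim S+z+b\geq\dim S+re.
\]
We shrink $\cE$ freely. Thus we assume that each $X_F$ is general, and that $\cE$, its images, and the projections onto them are smooth.

If a fiber of $\cE\to\cB$ swept out $X_F$, its general member would be very free, which forces $b\leq re-2$. Hence
\begin{equation}\label{eq:low}
re\leq N-1.
\end{equation}

The image of $\cE$ in the space of pairs $(F,C)$ also has dimension at least $\dim S+re$. If $z=0$, this holds because $b\geq re$. If $z\geq1$, the curves on $X_F$ depend on at least $b+1$ parameters, because a positive-dimensional family of integral curves cannot have infinitely many common points.

\textbf{Step 2: the curves are smooth.} Let the general $C$ span a $\PP^a$, and put $\eta=e-a$. Rational curves of degree $e$ in $\PP^n$ depend on $(n+1)e+n-3$ parameters. Let $u$ be the codimension of the set of those occurring in $\cE$. Let $De+c-\epsilon$ be the codimension of $I_C$ in $S$. Counting pairs $(F,C)$ and using (A) gives
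\begin{equation}\label{eq:ue}
u-\epsilon\leq N-3,\qquad \epsilon\leq\sum_{j=1}^c\sum_{i=0}^{d_j-1}\max\{0,\eta-i(a-1)\}.
\end{equation}
Curves spanning a $\PP^a$ have codimension $\eta(n-a)$. Failing to embed a given length two subscheme of $\PP^1$ imposes $a$ conditions on a map to $\PP^a$. So $u\geq\eta(n-a)$. If $C$ is singular, then $\eta\geq1$ and
\[
u\geq\eta(n-a)+a-2=n-2+(\eta-1)(n-a).
\]

Suppose that $r=c=1$. Then $n-a\geq\eta+2$ by \eqref{eq:low}, and $\epsilon\leq\eta(\eta+1)/2$. For singular $C$ we get $u-\epsilon\geq n-3+(\eta-1)(\eta+2)/2\geq N-2$, contradicting \eqref{eq:ue}.

Suppose that $r\geq2$, so that $2e\leq N-1$. We claim that $\eta\leq1$. Bounding each term with $i\geq1$ in \eqref{eq:ue} by the term with $i=1$ gives
\[
u-\epsilon\geq\eta(N-a)-(N+1-r)\max\{0,\eta-a+1\}.
\]
If $\eta\geq2$, each of the following cases contradicts \eqref{eq:ue}.
\begin{itemize}
\item If $\eta<a$, the right side is at least $2(N-a)>N$.
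\item If $\eta\geq a\geq3$, it is at least $(a-1)(N-1-\eta)>N$.
\item If $a=2$, it equals $N-2+(\eta-1)(r-3)$, which suffices for $r\geq3$. If $r=2$, then $X_F$ contains no plane by Lemma \ref{lemm:lines}, so some $d_j\geq e=\eta+2$. For this $j$ we have overestimated each term with $i\geq2$, and there are at least $\eta$ of them. Hence $u-\epsilon\geq N-1$.
\end{itemize}
If $\eta=1$ and $C$ is singular, then $u-\epsilon\geq n-2-c=N-2$, again a contradiction.

So $C$ is smooth in all cases, and (B) gives $\epsilon=0$. Let $P$ be the image of $\cE$ in the space of pointed curves $(C,p)$. That space has dimension $(n+1)e+n-2$; let $u'$ be the codimension of $P$ in it. Since $\dim\cE\geq\dim S+re$, the fiber of $\cE\to P$ over $(C,p)$ has codimension
\begin{equation}\label{eq:kappa}
\kappa\leq N-2-u'
\end{equation}
in $I_C$. We show that this is impossible.

\textbf{Step 3: the case $r\geq2$.} Let $\gamma$ be a one-pointed genus zero stable map of degree $e$ to $\PP^n$. Let $E(\gamma)\subset S$ be the set of $F$ vanishing on its image for which the fiber of the evaluation map $\Mbar_{0,1}(X_F,e)\to X_F$ has dimension at least $re-1$ at $\gamma$. These sets form a closed family of cones. So $\dim E(\gamma)$ is upper semicontinuous in $\gamma$, and it is invariant under projective transformations. For $(C,p)\in P$, the set $E(C,p)$ contains the fiber of $\cE$.

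For a chain $T$ we have $E(T)\subset\bigcup_iE_i(T)$. Indeed, suppose that $F$ lies in no $E_i(T)$. Then the chains on $X_F$ near $T$ starting at $y_0$ depend on at most $e(r-2)+(e-1)$ parameters. They are locally cut out in the fiber by $e-1$ equations, one for each node. So the fiber has dimension at most $re-2$ at $T$.

Let $R=\{[1:\tau:\cdots:\tau^e]\}\subset\PP^e$ be the rational normal curve, marked at $\tau=0$. Put $g_t=\mathrm{diag}(t^{i^2})_{0\leq i\leq e}$. As $t\to0$, the curve $g_tR$ specializes to a chain $R_0$ of coordinate lines.

If $\eta=0$, then $(C,p)$ is projectively equivalent to $R$. By semicontinuity, $E(R_0)$ has codimension at most $N-2$ in $I_{R_0}$. This contradicts Lemma \ref{lemm:chain}.

If $\eta=1$, each member of $P$ arises by projecting $R$ from a point of $\PP^e$ and then embedding $\PP^{e-1}$ linearly in $\PP^n$. Let $\Psi\subset\PP^e$ be the set of all centers that occur. The pointed curve $R$ has a two-dimensional automorphism group, so $\dim P+2\leq\dim\Psi+e(n+1)-1$. Therefore
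\[
e\geq\dim\Psi\geq n+1-u'\geq c+3\geq4,
\]
and \eqref{eq:kappa} gives $\kappa\leq e-c-3$. The limit of $g_t\overline\Psi$ has dimension at least $4$, while the lines spanned by length two subschemes of $R_0$ sweep out a set of dimension at most $3$. Projection from a general point of the limit thus embeds $R_0$ as a chain $T$ spanning a $\PP^{e-1}$. This chain is a limit of curves projectively equivalent to members of $P$. So $E(T)$ has codimension at most $e-c-3$ in $I_T$. Since $2e\leq N-1$, this again contradicts Lemma \ref{lemm:chain}.

\textbf{Step 4: the case $r=c=1$.} Now $d_1=n=N+1$. From $\eta(\eta+2)\leq u\leq n-4$ we get $n\geq2\eta+4$. Fix a general $(C,p)\in P$, a component $E\subset I_C$ of the fiber of $\cE$, and a general $F\in E$. We will show that $\kappa\geq N-1$.

Write $\cN=N_{C/\PP^n}=\bigoplus_{i=1}^N\cO_{\PP^1}(n_i)$. We have $n_i\geq e$ and $\sum(n_i-e)=2e-2$, so $n_i\leq3e-2$. Each $G\in I_C$ induces a map
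\[
dG:V=H^0(\cN(-p))\longrightarrow W=H^0(\cO_C(n)(-p)),
\]
where $\dim V=(n+1)e-2$ and $\dim W=ne$. The kernel of $dF$ has dimension at least $b\geq e-1$. So there is a nonzero functional $\xi$ on $W$ with $\xi\circ dF=0$. We say that $\xi$ is \emph{supported} on a divisor $\Delta\geq p$ if it vanishes on $H^0(\cO_C(n)(-\Delta))$. Put
\[
V_\xi=\{v\in V:\xi(dG(v))=0\text{ for all }G\in I_C\}.
\]
The equation $\xi\circ dG=0$ imposes $\dim V-\dim V_\xi$ linear conditions on $G\in I_C$.

\emph{Suppose that $V_\xi\neq0$.} For nonzero $v\in V$, let $\Delta_v$ be its zero divisor as a section of $\cN$. By (B), evaluating the differentials of the forms of degree $\eta+2$ containing $C$ on $v$ gives a base point free subsystem of $\cO_C(\eta+2)(-\Delta_v)$. In particular $\deg\Delta_v\leq ne/2$. Multiply by forms of degree $n-\eta-2\geq\eta+2$, which cut out a complete system on $C\cong\PP^1$. We obtain
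\[
\{dG(v):G\in I_C\}=H^0(\cO_C(n)(-\Delta_v)).
\]
Hence $\xi$ is supported on $\Delta_v$ for each nonzero $v\in V_\xi$.

Let $\Delta$ be a divisor of least degree $\sigma$ on which $\xi$ is supported. Then $\sigma\leq\max n_i\leq3e-2$. A functional supported on two divisors of degree at most $ne/2$ is supported on their greatest common divisor. So $V_\xi\subset H^0(\cN(-\Delta))$. Moreover $\sigma>e$. Otherwise $H^1(\cN(-\Delta))=0$, and since $X_F$ is smooth, $dF$ would map $V$ onto $W/H^0(\cO_C(n)(-\Delta))$, forcing $\xi=0$. Therefore
\[
\dim V-\dim V_\xi\geq\sum_i\min\{n_i,\sigma-1\}\geq(\sigma-1)+(N-1)e.
\]
Up to scale, such functionals depend on at most $(\sigma-1)+(\sigma-2)$ parameters. As $F$ is general in $E$,
\[
\kappa\geq(N-1)e-\sigma+2\geq(N-4)e+4\geq N-1.
\]
For $N=3$, the last inequality uses that $e=2$ by \eqref{eq:low}.

\emph{Suppose that $V_\xi=0$.} Let $B$ be the component through $C$ of the fiber of $\cE$ over $(F,p)$. It sweeps out a variety of dimension at least $e\geq a$, and $X_F$ contains no plane. So the linear span of the members of $B$ is not constant. As $C$ is general in $B$, there are an arc $C_t$ in $B$ with $C_0=C$ and a linear form $\ell$ such that, after parametrizing the pointed curves $C_t$,
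\[
\ell|_{C_t}=tw+O(t^2),\qquad 0\neq w\in H^0(\cO_C(1)(-p)).
\]
The rank of $dF$ is constant near $C$ in $B$. So $\xi$ extends to a family of functionals $\xi_t$ annihilating the image of $dF$ along $C_t$.

Let $G$ be tangent to $E$ at $F$. Then $(G,0)$ is tangent to $\cB$ at $(F,p)$. By smoothness it lifts to a tangent vector of $\cE$ at $(F,p,C_t)$. Thus $G|_{C_t}\in dF\bigl(H^0(N_{C_t/\PP^n}(-p))\bigr)$, and
\begin{equation}\label{eq:tangent}
\xi_t(G|_{C_t})=0\quad\text{for all small }t.
\end{equation}

Let $J$ be the least integer with $2\leq J\leq n-\eta-1$ such that $\xi$ is supported on $\mathrm{div}(w^J)$. If there is none, put $J=n-\eta$. By (B), for $2\leq j<J$ there is a form $Q_j$ of degree $n-j$ with $\xi(w^jQ_j)\neq0$. The function $t\mapsto\xi_t(\ell^jQ_j|_{C_t})$ vanishes to order exactly $j$ at $0$. So the forms $\ell^jQ_j$ span a space $A\subset I_C$ of dimension $J-2$, and $A\cap T_FE=0$ by \eqref{eq:tangent}. For every dense open set $E^\circ\subset E$, the sum $E^\circ+A$ thus has codimension $\kappa-(J-2)$ in $I_C$.

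On the other hand, adding an element of $A$ does not change the differential of a form along $C$. So for suitable $E^\circ$, every $G\in E^\circ+A$ satisfies $\xi'\circ dG=0$ for some $\xi'$ with $V_{\xi'}=0$. If $J<n-\eta$, we may also require that $\xi'$ be supported on $J$ times a divisor of degree $e$ containing $p$. Each $\xi'$ imposes $(n+1)e-2$ conditions on $G$.

If $J=n-\eta$, the $\xi'$ depend on at most $ne-1$ parameters up to scale, and
\[
\kappa\geq(e-1)+(J-2)=n+a-3\geq N.
\]
If $J<n-\eta$, they depend on at most $(e-1)+(Je-2)$ parameters, and
\[
\kappa\geq(n-J)e+1+(J-2)\geq n-1=N.
\]
In all cases \eqref{eq:kappa} is violated.
\end{proof}

\subsection{Curves of all degrees}

\begin{proof}[Proof of Theorem \ref{theo:level}]
Let $X$ satisfy the conclusions of Lemma \ref{lemm:lines} and Proposition \ref{prop:sweep}. We show by induction on $e$ that the rational curves of degree $e$ meeting any rational curve $\Gamma$ depend on at most $re-1$ parameters. The case $e=1$ is Lemma \ref{lemm:lines}.

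Let $e\geq2$. Consider the non-integral cycles of degree $e$ that meet $\Gamma$ and are supported on a configuration of degree $e'$ with $k$ components. By induction and the proof of Lemma \ref{lemm:config}(1), they form a family of dimension at most
\begin{equation}\label{eq:broken}
re'-k\leq re-2.
\end{equation}
Suppose that $M$ is an irreducible closed subset of the Chow variety with $\dim M\geq re$, whose general member is a rational curve of degree $e$ meeting $\Gamma$.

If all members pass through one point of $\Gamma$, they sweep out a variety of dimension at most $re$. Then Lemma \ref{lemm:bb} contradicts \eqref{eq:broken}.

Otherwise, through a general point $p\in\Gamma$ there is an irreducible closed subfamily $B\subset M$ with integral general member and $\dim B\geq re-1\geq1$. We have $2\leq\dim Z_e(p)\leq re-1$, so $re\geq3$. By Lemma \ref{lemm:bb}, the non-integral members of $B$ form a family of dimension at least $re-2$. Equality in \eqref{eq:broken} is impossible for $k=1$, since then $e'\leq e/2$. So $k=2$ and $e'=e$. That is, $M$ contains a reduced cycle with two components.

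Let $\widetilde M\subset\Mbar_{0,0}(X,e)$ be the closure of the set of normalizations of integral members of $M$. A stable map over this cycle has exactly two components, mapped birationally onto distinct curves. The same holds for all nearby maps with reducible domain, and such maps are determined by their cycles up to finitely many choices. Their locus in $\widetilde M$ is locally cut out by one equation, so it has dimension at least $re-1$. This contradicts \eqref{eq:broken}.
\end{proof}

\subsection{Asymptotic enumerativity for complete intersections}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Part (1) follows from Theorems \ref{theo:criterion} and \ref{theo:level}.

For (2) we must pass from very general to general hypersurfaces. Consider these two conditions on $X$:
\begin{itemize}
\item[(a)] Definition \ref{defi:level} holds when $\delta$ and $\deg\Gamma$ are at most $N$;
\item[(b)] the combs of degree at most $2N^2$ do not dominate $\Mbar_{0,2N}\times X^{2N}$.
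\end{itemize}
Both are constructible. By Theorem \ref{theo:level} and Proposition \ref{prop:comb}, both hold for very general $X$. So they hold on a dense open set $U$, which does not depend on $g$.

Let $X\in U$ and $m\geq2N^2(g+2N)$. By (a), Lemma \ref{lemm:config} and Proposition \ref{prop:noncomb}, it suffices to show that the combs of degree $N(m+g-1)$ do not dominate $\Mbar_{g,m}\times X^m$. If they do, they surject, since combs form a closed set.

Put $k=\lfloor m/(2N)\rfloor\geq N(g+2N)$. Take a smooth curve of genus $g$ and attach $k$ rational components, each with $2N$ general marked points. Place the remaining marked points on the genus $g$ component. Choose a comb over this stable curve and general points of $X$. Over each of the $k$ rational components, it contains a genus zero comb lying over a general point of $\Mbar_{0,2N}\times X^{2N}$. By (b),
\[
k(2N^2+1)\leq N(m+g-1)<2N^2k+N(g+2N).
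\]
This contradicts $k\geq N(g+2N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:exact}]
The bound is necessary by Proposition \ref{prop:neg}. For sufficiency, Theorem \ref{theo:main} leaves finitely many values of $m$. For each of them, the combs of degree $N(m+g-1)$ fail to dominate when $X$ is very general, by Theorem \ref{theo:level} and Proposition \ref{prop:comb}. This is an open condition on $X$. On the intersection of these finitely many open sets with $U$, Proposition \ref{prop:noncomb} gives enumerativity.
\end{proof}

\end{document}
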